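\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\begin{document}

\title{Ergodic actions of compact quantum groups: embeddings into quotient spaces and rigidity of classical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari's embedding of an ergodic action with a character into a quantum quotient space is studied without faithfulness assumptions. For commutative $C^*$--algebras these assumptions are shown to be superfluous. If the spectrum is connected and the action is effective, the quantum group is shown to be classical and the embedding to be an isomorphism, which answers a question of Huang. Huang's conjecture that every compact space carrying an ergodic action is a coset space of a compact group is proved. For noncommutative algebras, the embedding theorem is proved for maximal quantum groups of Kac type and disproved for maximal quantum groups in general.
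\end{abstract}

\begin{section}{Introduction}

Let a compact group $G$ act transitively on the right of a compact space $X$, and fix a point $x$. Composition with the orbit map $g\to xg$ is a $^*$--homomorphism ${\cal C}(X)\to{\cal C}(G)$. It is injective, and its range consists of all the continuous functions on the coset space $G_x\backslash G$ of the stabilizer.

This paper asks how much of these two properties survives for an ergodic action $\delta:{\cal C}\to{\cal C}\otimes{\cal A}$ of a compact quantum group $G=({\cal A},\Delta)$.

Pinzari \cite{Pinzari} associated with each character $\chi$ of ${\cal C}$ a quantum stabilizer $G_\chi$ and an equivariant $^*$--homomorphism $T_\chi$ from ${\cal C}$ to the quotient space $G_\chi\backslash G$. She proved that $T_\chi$ is faithful if $\delta$ and the Haar measure are faithful (Theorems 7.3 and 7.4 there). Under the same assumptions she deduced that ergodic actions on commutative algebras embed into quotient spaces (Cor.~7.5). Pinzari and Roberts \cite[Sect.~11]{PR} obtained an algebraic version, on the dense spectral subalgebra. At the $C^*$--level the assumption on the Haar measure is restrictive. A character is necessary for an embedding when the counit is everywhere defined, but only coamenable quantum groups have both such a counit and a faithful Haar measure \cite{BMT}.

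Wang \cite{Wang} showed that $T_\chi$ need not be surjective, even if ${\cal C}$ is the algebra of functions on a finite set. For connected spaces, Goswami \cite{Gconj} conjectured that only classical groups can act effectively. Huang \cite{H1} found counterexamples, none of them ergodic, and asked whether an ergodic one exists. In \cite{H2} he conjectured that a compact Hausdorff space with an ergodic action of a compact quantum group always admits a transitive action of a compact group, and he proved this for countable spaces.

The closest results we know on the connected problem restrict either the space or the quantum group. Goswami \cite{Gsmooth} proved that smooth actions on compact connected manifolds are classical, and Chirvasitu and Goswami \cite{CG} weakened the smoothness condition. Etingof and Walton \cite{EW} treated semisimple Hopf algebras acting on commutative domains. Freslon, Taipe and Wang \cite{FTW1}, \cite{FTW2} settled the ergodic question for quantum permutation groups and other free easy quantum groups. We solve both of Huang's problems, with no assumption on the space or on the quantum group.

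Sect.~2 collects facts on spectral subspaces. In Sect.~3 we consider arbitrary $C^*$--algebras. We show that, for a maximal quantum group of Kac type, an ergodic action embeds into a quotient space if and only if it has a character. Among quantum groups of Kac type with everywhere defined counit, this property characterizes the maximal ones (Cor.~3.3). The natural extension to all maximal quantum groups is false: we construct a faithful ergodic action of a free unitary quantum group which has characters but no embedding at all (Theorem 3.4).

In Sect.~4 we turn to ${\cal C}={\cal C}(X)$. We first remove both faithfulness assumptions from Pinzari's corollary (Prop.~4.1). We then prove that the ranges of $T_x$ and $T_y$ commute whenever $x$ and $y$ lie in the same connected component (Theorem 4.5). Hence, for an effective action on a connected space, $G$ is a compact group and $T_x$ is an isomorphism onto the quotient space (Cor.~4.6).

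In the last section we show that $X$ is always the product of a connected coset space of a compact group with a product of finite sets, which proves Huang's conjecture (Theorem 5.6). If $X$ has finitely many components, we also show that an effectively acting $G$ is a subgroup of a free wreath product (Cor.~5.7).

\end{section}

\begin{section}{Spectral subspaces and the invariant state}

Let $G=({\cal A},\Delta)$ be a compact quantum group, not necessarily separable, with Haar measure $h$. We write $\otimes$ for the spatial tensor product, $\odot$ for the algebraic one and $\iota$ for identity maps.

We use the following facts from \cite{Wcmp}, \cite{WLesHouches}. For an irreducible unitary representation $u$, let ${\cal A}_u$ be the span of its coefficients. The sum ${\cal A}_\infty$ of these spaces is a dense Hopf $^*$--algebra, with counit $e$, on which $h$ is faithful. Inequivalent representations give orthogonal spaces for the inner product $h(a^*b)$, and
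$$h(u_{ki}^*u_{lj})=\delta_{i,j}F_{kl}\eqno(2.1)$$
for a positive invertible matrix $F$ depending on $u$. There is an algebra automorphism $\sigma$ of ${\cal A}_\infty$, preserving each ${\cal A}_u$, such that
$$h(ab)=h(b\sigma(a)),\quad a,b\in{\cal A}_\infty.\eqno(2.2)$$
$G$ is of {\it Kac type} if $h$ is a trace, that is, if $\sigma=\iota$. It is {\it maximal} if ${\cal A}$ is the enveloping $C^*$--algebra of ${\cal A}_\infty$. In that case $e$ is everywhere defined.

An {\it action} of $G$ on a unital $C^*$--algebra ${\cal C}$ is a unital $^*$--homomorphism $\delta:{\cal C}\to{\cal C}\otimes{\cal A}$ such that $(\delta\otimes\iota)\delta=(\iota\otimes\Delta)\delta$ and $(I\otimes{\cal A})\delta({\cal C})$ spans a dense subspace. It is {\it ergodic} if only scalars satisfy $\delta(c)=c\otimes I$. As in \cite{Pinzari}, {\it faithful} means injective. We call $\delta$ {\it effective} if the elements $(\psi\otimes\iota)\delta(c)$, with $c\in{\cal C}$ and $\psi\in{\cal C}^*$, generate ${\cal A}$. This is the property called faithfulness in \cite{H1}, \cite{H2}. From now on $\delta$ is ergodic.

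A {\it multiplet} for a finite dimensional representation $u$ is a row $c=(c_1,\dots,c_n)$ of elements of ${\cal C}$ with $\delta(c_i)=\sum_jc_j\otimes u_{ji}$. For irreducible $u$, the spectral subspace ${\cal C}_u$ is the span of the entries of all such multiplets. By theorems of Podle\'s \cite{Podles} and Boca \cite{Boca} (see also \cite{DC}), each ${\cal C}_u$ is finite dimensional and their sum ${\cal C}_\infty$ is a dense $^*$--subalgebra. We have $\delta({\cal C}_\infty)\subset{\cal C}_\infty\odot{\cal A}_\infty$, and $(\iota\otimes e)\delta=\iota$ on ${\cal C}_\infty$. The formula $\omega(c)I=(\iota\otimes h)\delta(c)$ defines a state, which is invariant: $(\omega\otimes\iota)\delta(c)=\omega(c)I$.

An {\it embedding} is a faithful unital $^*$--homomorphism $T:{\cal C}\to{\cal A}$ with $\Delta T=(T\otimes\iota)\delta$. For a character $\chi$ of ${\cal C}$, set
$$T_\chi:=(\chi\otimes\iota)\delta.$$
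Let $\pi$ be the quotient map of ${\cal A}$ by the closed ideal generated by the elements $T_\chi(c)-\chi(c)I$. By \cite[Theorem 7.3]{Pinzari}, $\pi$ defines a quantum subgroup $G_\chi$, and $T_\chi$ is an equivariant $^*$--homomorphism into
$${\cal C}(G_\chi\backslash G):=\{a\in{\cal A}:(\pi\otimes\iota)\Delta(a)=I\otimes a\}.$$
If $e$ is everywhere defined, every embedding $T$ is of this form, since $T=(e\otimes\iota)\Delta T=T_{e\circ T}$.

The next two lemmas are standard.
\medskip

\noindent{\bf 2.1 Lemma} {\sl The state $\omega$ is faithful on ${\cal C}_\infty$, and distinct spectral subspaces are orthogonal for $\omega(c^*c')$. For every character $\chi$ one has $h\circ T_\chi=\omega$. Hence $T_\chi$ is injective on ${\cal C}_\infty$, and it is injective on ${\cal C}$ if $\omega$ is faithful on ${\cal C}$.}\medskip

\noindent{\bf Proof} For $c\in{\cal C}_\infty$ write $\delta(c)=\sum_kc_k\otimes a_k$ with the $a_k\in{\cal A}_\infty$ orthonormal. Then $\omega(c^*c)I=\sum_kc_k^*c_k$. If this vanishes, then $c=(\iota\otimes e)\delta(c)=0$. Orthogonality of the ${\cal C}_u$ follows from that of the ${\cal A}_u$. Finally, $hT_\chi(c)=\chi((\iota\otimes h)\delta(c))=\omega(c)$.
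\medskip

If $\delta$ and $h$ are faithful then so is $\omega$, and the lemma gives Theorem 7.4 of \cite{Pinzari}.
\medskip

\noindent{\bf 2.2 Lemma} {\sl Let $w$ be an $n$--dimensional unitary representation. Then
$${\cal D}_w:=\{N\in\text{Mat}_n({\cal C}):\ \delta(N_{ij})=\sum_{k,l}N_{kl}\otimes w_{ki}^*w_{lj}\}$$
is a finite dimensional $C^*$--algebra contained in $\text{Mat}_n({\cal C}_\infty)$. If the entries of $w$ are selfadjoint, then $\sum_iN_{ii}$ is a scalar for every $N\in{\cal D}_w$.}\medskip

\noindent{\bf Proof} The defining relation reads $(\iota\otimes\delta)(N)=w_{13}^*N_{12}w_{13}$, so ${\cal D}_w$ is a $^*$--algebra. The entries of $N$ form a multiplet for $\bar w\otimes w$, so they lie in a fixed finite sum of spectral subspaces. If the entries of $w$ are selfadjoint, then $\sum_iw_{ki}^*w_{li}=(ww^*)_{kl}=\delta_{k,l}I$, and therefore $\sum_iN_{ii}$ is a fixed element.

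\end{section}

\begin{section}{Embeddings for maximal quantum groups}

We begin with a condition which replaces faithfulness of the Haar measure.
\medskip

\noindent{\bf 3.1 Definition} A character $\chi$ of ${\cal C}$ is {\it modular} if $T_\chi({\cal C}_\infty)$ is invariant under $\sigma$.
\medskip

If $G$ is of Kac type, every character is modular. The proof of the next theorem adapts the induction argument used for quotient spaces by De Commer \cite[Sect.~6]{DC}. Modularity is Takesaki's condition for the existence of a conditional expectation.
\medskip

\noindent{\bf 3.2 Theorem} {\sl If $G$ is maximal and $\chi$ is modular, then $T_\chi$ is faithful.}\medskip

\noindent{\bf Proof} Put $T=T_\chi$ and ${\cal B}=T({\cal C}_\infty)$. This $^*$--algebra is the orthogonal sum of the finite dimensional spaces $T({\cal C}_u)\subset{\cal A}_u$. Hence there is an orthogonal projection $E:{\cal A}_\infty\to{\cal B}$, and $hE=h$.

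The space $T({\cal C}_u)$ is spanned by the entries of the rows $\xi u$, where $\xi$ ranges over the subspace $\{\chi(c):c\text{ a multiplet for }u\}$ of ${\mathbb C}^n$. Let $P$ be the projection onto this subspace which is orthogonal for the inner product defined by $F$. By (2.1), $E$ takes the row $\xi u$ to $(P\xi)u$, for every $\xi\in{\mathbb C}^n$. Therefore
$$\Delta E=(E\otimes\iota)\Delta.$$

By assumption $\sigma$ maps each $T({\cal C}_u)$ into, hence onto, itself. For $a\in{\cal B}^\perp$ and $b,b'\in{\cal B}$, (2.2) gives
$$h(b'^*ba)=0,\qquad h(b'^*ab)=h(\sigma^{-1}(b)b'^*a)=0.$$
So ${\cal B}^\perp$ is a ${\cal B}$--bimodule and $E$ is a ${\cal B}$--bimodule map. Set $E':=T^{-1}E:{\cal A}_\infty\to{\cal C}_\infty$, using Lemma 2.1.

We claim that, for $a_1,\dots,a_n\in{\cal A}_\infty$, the matrix $N=(E'(a_i^*a_j))$ is positive in $\text{Mat}_n({\cal C})$. Any finite subset of ${\cal A}_\infty$ lies in the span of the entries of finitely many rows of unitary representations. We may therefore assume that $\Delta(a_i)=\sum_ja_j\otimes w_{ji}$ for a unitary representation $w$. Then $N\in{\cal D}_w$, by equivariance of $E$ and $T$. For $c_1,\dots,c_n\in{\cal C}_\infty$,
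$$\sum_{i,j}\omega(c_i^*N_{ij}c_j)=h(y^*y)\geq0,\qquad y=\sum_ja_jT(c_j).$$
Thus $N$ is positive in the $n$--fold amplification of the GNS representation of $\omega$. By Lemmas 2.1 and 2.2, this representation is faithful on the $C^*$--algebra ${\cal D}_w$. So $N$ is positive in ${\cal D}_w$, and the claim follows.

Represent ${\cal C}$ faithfully on a Hilbert space $H$. By the claim,
$$(a\otimes\zeta,a'\otimes\zeta'):=(\zeta,E'(a^*a')\zeta')$$
is a positive semidefinite form on ${\cal A}_\infty\odot H$. Left multiplication gives a $^*$--representation $\rho$ of ${\cal A}_\infty$ on the quotient by the null space. It is bounded, because ${\cal A}_\infty$ is spanned by entries of unitary matrices. By maximality, $\rho$ extends to ${\cal A}$. The map $S\zeta=I\otimes\zeta$ is an isometry, and $S^*\rho(T(c))S=c$ for $c\in{\cal C}_\infty$. Hence $\|c\|\leq\|T(c)\|$ on ${\cal C}_\infty$, and $T$ is isometric.
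\medskip

\noindent{\bf 3.3 Corollary} {\sl Let $G$ be of Kac type, with everywhere defined counit. The following are equivalent:
\begin{description}
\item{\rm a)} $G$ is maximal,
\item{\rm b)} $T_\chi$ is faithful for every ergodic action of $G$ and every character $\chi$,
\item{\rm c)} an ergodic action of $G$ embeds into a quotient space if and only if it has a character.
\end{description}}\medskip

\noindent{\bf Proof} Theorem 3.2 gives a)$\to$b), and b)$\to$c) follows from Sect.~2. Assume c). Let $({\cal A}_m,\Delta_m)$ be the maximal version of $G$, and $q:{\cal A}_m\to{\cal A}$ the canonical surjection. The action $(\iota\otimes q)\Delta_m$ on ${\cal A}_m$ is ergodic, and the counit is a character. So some $T_\chi$ is faithful. Now $T_\chi=q\alpha$, where $\alpha=(\chi\otimes\iota)\Delta_m$ multiplies each unitary representation $u$ on the left by the scalar unitary matrix $\chi(u)$. Hence $\alpha$ is surjective, and $q$ must be injective.
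\medskip

We now show that the Kac assumption cannot be dropped. Fix $0<q_1<q_2<q_3$ and let $Q=\text{diag}(q_1,q_2,q_3)$. Let ${\cal A}$ be the universal $C^*$--algebra generated by the entries of a $3\times3$ matrix $u$ such that $u$ and $Q^{-1/2}\bar uQ^{1/2}$ are unitary, where $\bar u=(u_{ij}^*)$. With $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$, this is a maximal compact quantum group $U_Q^+$ \cite{VDW}. In particular
$$\sum_iu_{ji}u_{ki}^*=\delta_{j,k}I,\qquad\sum_iq_iu_{ji}^*u_{ki}=q_j\delta_{j,k}I.\eqno(3.1)$$
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the canonical basis of ${\mathbb C}^3$. By Banica's work \cite{Banica}, the fixed vectors of any tensor product of copies of $u$ and $\bar u$ are spanned by noncrossing pairings. These are the tensors obtained from the scalar $1$ by repeatedly inserting, in two adjacent positions, the fixed vector $\sum_i\epsilon_i\otimes\epsilon_i$ of $u\otimes\bar u$ or the fixed vector $\sum_iq_i\epsilon_i\otimes\epsilon_i$ of $\bar u\otimes u$.
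\medskip

\noindent{\bf 3.4 Theorem} {\sl There is a faithful ergodic action of $U_Q^+$ on a unital $C^*$--algebra which has characters but admits no embedding into ${\cal A}$, and hence none into any quotient space.}\medskip

\noindent{\bf Proof} Let ${\cal C}$ be the universal unital $C^*$--algebra generated by the entries of a $2\times3$ matrix $z$ subject to
$$\sum_iz_{ai}z_{bi}^*=\delta_{a,b}I,\qquad\sum_iq_iz_{ai}^*z_{bi}=q_2\delta_{a,b}I.\eqno(3.2)$$
By (3.1), the formula $\delta(z_{ai})=\sum_jz_{aj}\otimes u_{ji}$ defines an action. It is faithful, since $(\iota\otimes e)\delta=\iota$.

The map $(\iota\otimes h)\delta$ takes a monomial in the $z_{ai}$ and their adjoints to the contraction of the corresponding product of rows of $z$ and $\bar z$ with a fixed vector. The contraction with a noncrossing pairing is a scalar, as one sees by removing adjacent pairs with (3.2). So $\delta$ is ergodic.

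The characters of ${\cal C}$ correspond to the scalar $2\times3$ matrices $Y$ with $YY^*=I$ and $YQY^*=q_2I$. This set is invariant under left multiplication by $U(2)$. It contains the matrix $Y_\xi$ with rows $\epsilon_2$ and $\xi$, for any $\xi=(s,0,t)$ such that
$$|s|^2+|t|^2=1,\qquad q_1|s|^2+q_3|t|^2=q_2.\eqno(3.3)$$
Such vectors exist, and they have $s,t\neq0$.

Suppose that $T$ is an embedding. Then $T=T_\chi$ for a character $\chi$, given by a matrix $Y$. Choose a unit row vector $\alpha\in{\mathbb C}^2$ such that the middle entry of $\xi:=\alpha Y$ vanishes. Then $\xi$ satisfies (3.3), and $T(\alpha z)=\xi u$. Choose $g\in U(2)$ with $\alpha g=(1,0)$. The character $\chi'$ given by $gY_\xi$ satisfies $\chi'(\alpha z)=\epsilon_2$. Since $T$ is faithful, there is a state $\psi$ of ${\cal A}$ with $\psi T=\chi'$. The scalar matrix $a=(\psi(u_{ij}))$ then satisfies
$$\xi a=\epsilon_2.$$

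A state applied entrywise to a unitary matrix gives a contraction. So $a$ and $Q^{-1/2}\bar aQ^{1/2}$ are contractions, and so is the complex conjugate $Q^{-1/2}aQ^{1/2}$ of the latter. Thus $|\eta a|\leq|\eta|$ and $|\eta aQ^{1/2}|\leq|\eta Q^{1/2}|$ for all rows $\eta$. Consider Peetre's quadratic $K$--functional
$$K(\eta):=\min_{\eta=\eta'+\eta''}\big(|\eta'|^2+|\eta''Q^{1/2}|^2\big)=\sum_i\frac{q_i}{1+q_i}|\eta_i|^2.$$
The two inequalities give $K(\eta a)\leq K(\eta)$. For $\eta=\xi$ this reads
$$\frac{q_2}{1+q_2}\leq|s|^2\frac{q_1}{1+q_1}+|t|^2\frac{q_3}{1+q_3}.$$
In view of (3.3), this contradicts the strict concavity of $q\to q/(1+q)$.
\medskip

\noindent{\it Remark 1} Modularity is not necessary for $T_\chi$ to be faithful. For example, Pinzari's theorem covers every character when $G$ is coamenable. We do not obtain an intrinsic necessary and sufficient condition for general noncommutative ${\cal C}$ and general $G$. For commutative ${\cal C}$ no condition is needed, as we show next.

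\end{section}

\begin{section}{Ergodicity and connectedness}

From now on $G$ is arbitrary and ${\cal C}={\cal C}(X)$, with $X$ a compact Hausdorff space. We write $\mu$ for the probability measure defined by $\omega$, and $T_x$, $G_x$ for the map and the subgroup associated with evaluation at $x$.

A {\it coordinate space} is a nonzero finite dimensional selfadjoint subspace $V\subset{\cal C}_\infty$ with $\delta(V)\subset V\odot{\cal A}_\infty$. Every finite subset of ${\cal C}_\infty$ lies in one. Choose a basis $\varphi_1,\dots,\varphi_n$ of $V$ consisting of real functions, orthonormal in $L^2(\mu)$, and write
$$\delta(\varphi_i)=\sum_j\varphi_j\otimes u_{ji}.$$
The $u_{ji}$ are selfadjoint. The matrix $u$ is invertible, its inverse being given by the antipode, and invariance of $\omega$ gives $u^*u=I$. So $u$ is a unitary representation with $uu^t=u^tu=I$.

Let $\varphi=(\varphi_1,\dots,\varphi_n):X\to{\mathbb R}^n$, and set
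$$k_V(x,y):=\sum_i\varphi_i(x)\varphi_i(y),\qquad d_V(x,y):=|\varphi(x)-\varphi(y)|.$$
These do not depend on the basis. The continuous pseudometrics $d_V$ increase with $V$ and separate points, so they define the topology of $X$.

From $T_x(\varphi_i)=\sum_j\varphi_j(x)u_{ji}$ and $uu^t=I$ we get
$$\sum_iT_x(\varphi_i)T_y(\varphi_i)=k_V(x,y)I.\eqno(4.1)$$
Taking $x=y$ shows that $\sum_i\varphi_i^2$ is a fixed element. It therefore equals its integral:
$$|\varphi(x)|^2=n,\qquad d_V(x,y)^2=2n-2k_V(x,y).\eqno(4.2)$$

The next proof follows the familiar argument that polynomial growth implies coamenability, cf.\ \cite{BV}.
\medskip

\noindent{\bf 4.1 Proposition} {\sl The measure $\mu$ has full support. Consequently $\delta$ and all the maps $T_x$ are faithful.}\medskip

\noindent{\bf Proof} By (4.2) and the Cauchy--Schwarz inequality, $\|g\|\leq(\dim W)^{1/2}\|g\|_2$ for every element $g$ of a coordinate space $W$. Let $f\in V$, with $\dim V=n$. The products of $p$ elements of $V$ span a coordinate space, whose dimension is at most $(p+1)^n$ by commutativity. If $S$ is the support of $\mu$, then
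$$\|f\|^p=\|f^p\|\leq(p+1)^{n/2}\|f^p\|_2\leq(p+1)^{n/2}\sup_S|f|^p.$$
Taking $p$--th roots and letting $p\to\infty$, we see that restriction to $S$ is isometric on the dense subalgebra ${\cal C}_\infty$. So $S=X$. By Lemma 2.1, $T_x$ is faithful, and hence so is $\delta$.
\medskip

In the next three lemmas $V$ is fixed, and we drop it from the notation. For $r>0$ put
$$\rho_r(x,y):=\max\{0,r^2-d(x,y)^2\},\qquad(R_rf)(x):=\int\rho_r(x,y)f(y)\,d\mu(y).$$
The same integral defines $R_r\otimes\iota$ on ${\cal C}(X)\otimes{\cal A}={\cal C}(X,{\cal A})$.
\medskip

\noindent{\bf 4.2 Lemma} {\sl One has $\delta R_r=(R_r\otimes\iota)\delta$.}\medskip

\noindent{\bf Proof} By (4.2), $\rho_r$ is a uniform limit of polynomials in $k$. So it suffices to treat the operator $R$ with kernel $k^p$, $p\geq0$. The functions $\varphi_\alpha=\varphi_{\alpha_1}\cdots\varphi_{\alpha_p}$ form a multiplet for the unitary representation $w=u^{\otimes p}$, and $Rf=\sum_\alpha\varphi_\alpha\,\omega(\varphi_\alpha^*f)$. Put
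$$b_\gamma:=(\omega\otimes\iota)\big((\varphi_\gamma^*\otimes I)\delta(f)\big).$$
Invariance of $\omega$ gives $\omega(\varphi_\alpha^*f)I=\sum_\gamma w_{\gamma\alpha}^*b_\gamma$. Hence
$$\delta(Rf)=\sum_{\alpha,\beta,\gamma}\varphi_\beta\otimes w_{\beta\alpha}w_{\gamma\alpha}^*b_\gamma=\sum_\beta\varphi_\beta\otimes b_\beta=(R\otimes\iota)\delta(f).$$
\medskip

Ergodicity now yields a unique continuation property, which plays the role of analyticity. Set
$$U_r(x):=\text{span}\{\varphi(y):d(x,y)<r\}\subset{\mathbb R}^n.$$

\noindent{\bf 4.3 Lemma} {\sl There is $r_0>0$ such that, for every $x$, the space $U_r(x)$ is independent of $r\in(0,r_0]$. Calling it $U(x)$, the map $x\to U(x)$ is locally constant.}\medskip

\noindent{\bf Proof} Consider the matrix of functions $N_{ij}=R_r(\varphi_i\varphi_j)$. By Lemma 4.2, $N\in{\cal D}_u$. By Lemma 2.2, the trace of each power of $N(x)$ is independent of $x$. So the real symmetric matrices $N(x)$ all have the same eigenvalues, with multiplicities, and hence the same rank. For $v\in{\mathbb R}^n$,
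$$(v,N(x)v)=\int\rho_r(x,y)\,(v,\varphi(y))^2\,d\mu(y).$$
Since $\mu$ has full support, this vanishes exactly when $v\perp U_r(x)$. Thus $\dim U_r(x)$ is the rank of $N(x)$, and depends only on $r$.

This dimension is a nondecreasing integer valued function of $r$, so it is constant on some interval $(0,r_0]$. This proves the first statement. If $d(x,y)<r_0/2$, then $U_{r_0/2}(y)\subset U_{r_0}(x)$. The dimensions agree, so $U(y)=U(x)$.
\medskip

Equation (4.1) says that the action is isometric for $d$, in the sense of Goswami \cite{Gmetric}. The next lemma expresses this in terms of supports. Support conditions of this kind, and the strategy of comparing the ranges of the maps $T_x$, appear in Chirvasitu's work \cite{Ch}.
\medskip

\noindent{\bf 4.4 Lemma} {\sl Let $x,y\in X$ and $f,g\in{\cal C}(X)$. If $d(a,b)>d(x,y)$ for all $a\in\text{supp }f$ and $b\in\text{supp }g$, then $T_x(f)T_y(g)=0$.}\medskip

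\noindent{\bf Proof} By (4.2) and compactness, there is $\eta>0$ with $k(x,y)-k(a,b)\geq\eta$ for all such $a,b$. Choose $\varepsilon>0$ with $n(2\sqrt n\,\varepsilon+\varepsilon^2)<\eta$. Using partitions of unity, we may assume that both supports are nonempty and have $d$--diameter at most $\varepsilon$.

Fix $a\in\text{supp }f$ and $b\in\text{supp }g$. Let $\alpha_i$ and $\beta_i$ be the functions $\varphi_i-\varphi_i(a)$ and $\varphi_i-\varphi_i(b)$, truncated to take values in $[-\varepsilon,\varepsilon]$. Then $f\varphi_i=(\varphi_i(a)+\alpha_i)f$ and $\varphi_ig=g(\varphi_i(b)+\beta_i)$. With $t=T_x(f)T_y(g)$, equation (4.1) gives
$$k(x,y)t=\sum_iT_x(f\varphi_i)T_y(\varphi_ig)=\sum_i\big(\varphi_i(a)+T_x(\alpha_i)\big)\,t\,\big(\varphi_i(b)+T_y(\beta_i)\big).$$
Subtracting $k(a,b)t$, we obtain $\eta\|t\|\leq n(2\sqrt n\,\varepsilon+\varepsilon^2)\|t\|$. So $t=0$.
\medskip

\noindent{\bf 4.5 Theorem} {\sl If $x$ and $y$ lie in the same connected component of $X$, then $T_x({\cal C}(X))$ and $T_y({\cal C}(X))$ commute.}\medskip

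\noindent{\bf Proof} By density it suffices to fix a coordinate space $V$ and $g\in V$, and to show that $b:=T_y(g)$ commutes with each $T_x(\varphi_i)$.

By Lemma 4.3, $U$ is constant on the component. Hence $\varphi(y)\in U(y)=U_r(x)$ for all $r\leq r_0$. Since $T_z(g)$ is a linear function of $\varphi(z)$, it follows that
$$b\in\text{span}\{T_z(g):d(x,z)<r\}\quad\text{for every }r>0.\eqno(4.3)$$

Let $f_1,f_2\in{\cal C}(X)$ have supports $S_1,S_2$ at $d$--distance $3r>0$. Choose a continuous function $\lambda$ which is $0$ where $d(\cdot,S_1)\leq r$ and $1$ where $d(\cdot,S_1)\geq2r$. Put $g_1=\lambda g$ and $g_2=(1-\lambda)g$. For $j=1,2$, the support of $g_j$ is at distance at least $r$ from $S_j$. If $d(x,z)<r$, Lemma 4.4 gives $T_x(f_1)T_z(g_1)=0$ and $T_z(g_2)T_x(f_2)=0$. Hence $T_x(f_1)T_z(g)T_x(f_2)=0$, and by (4.3)
$$T_x(f_1)\,b\,T_x(f_2)=0.$$

Apply this to $f_j=F_j\circ\varphi_i$, where $F_1,F_2$ are continuous functions on ${\mathbb R}$ with disjoint compact supports. With $a=T_x(\varphi_i)$ we get $F_1(a)bF_2(a)=0$. Represent ${\cal A}$ faithfully on a Hilbert space, and let $P$ be the spectral measure of $a$. For $s<s'$ it follows that
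$$P(-\infty,s]\,b\,P[s',\infty)=0=P[s',\infty)\,b\,P(-\infty,s].$$
Letting $s'$ decrease to $s$, we see that $b$ commutes with every $P(-\infty,s]$, and therefore with $a$.
\medskip

For a component $M$ of $X$, let ${\cal A}_M$ be the $C^*$--algebra generated by the ranges of the $T_x$, $x\in M$. By the theorem, it is commutative.
\medskip

\noindent{\bf 4.6 Corollary} {\sl If $X$ is connected, then $({\cal A}_X,\Delta)$ is the algebra of continuous functions on a compact group $H$, and $\delta$ is induced by a transitive right action of $H$ on $X$. If moreover $\delta$ is effective, then $G=H$, and $T_x$ is an isomorphism of ${\cal C}(X)$ onto ${\cal C}(G_x\backslash G)$ for every $x$.}\medskip

\noindent{\bf Proof} For each coordinate space, the vectors $\varphi(x)$ span ${\mathbb R}^n$. So ${\cal A}_X$ is generated by the entries of the corresponding unitary representations $u$, and $({\cal A}_X,\Delta)$ is a compact quantum group. Being commutative, it is ${\cal C}(H)$ for a compact group $H$.

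Since $\delta$ takes values in ${\cal C}(X)\otimes{\cal C}(H)$, it comes from a continuous right action of $H$, with $T_x(f)(g)=f(xg)$. Invariant functions separate the orbits of a compact group, so ergodicity implies transitivity.

If $\delta$ is effective, then ${\cal A}={\cal A}_X$. The common zero set of the functions $T_x(f)-f(x)$ is the ordinary stabilizer of $x$. So $G_x$ is this stabilizer, and the orbit map identifies $G_x\backslash G$ with $X$.
\medskip

\noindent{\it Remark 2} This gives a negative answer to Huang's question in \cite{H1}. His examples show that ergodicity is needed for $G$ to be classical, and Wang's example \cite{Wang} shows that connectedness is needed.

\end{section}

\begin{section}{Ergodicity and coset spaces}

Let $Z$ be the space of connected components of $X$. It is compact, Hausdorff and totally disconnected, and two points of $X$ lie in the same component if and only if every locally constant function agrees on them. For a component $M$, we call a map $\theta:M\to X$ an {\it isometry} if it preserves all the pseudometrics $d_V$.

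Each character $\tau$ of ${\cal A}_M$ defines a map $\theta_\tau:M\to X$ by
$$f(\theta_\tau(y))=\tau(T_y(f)),\quad f\in{\cal C}(X).$$
Applying $\tau$ to (4.1) shows that $\theta_\tau$ preserves every $k_V$. By (4.2) it is an isometry.
\medskip

\noindent{\bf 5.1 Lemma} {\sl For $x\in M$ and $x'\in X$ there is an isometry $M\to X$ taking $x$ to $x'$. Every isometry maps $M$ homeomorphically onto a component.}\medskip

\noindent{\bf Proof} By Prop.~4.1, $T_x$ embeds ${\cal C}(X)$ into the commutative algebra ${\cal A}_M$. So evaluation at $x'$ extends to a character $\tau$ of ${\cal A}_M$, and $\theta_\tau(x)=x'$.

An isometry $\theta$ is continuous and injective, so it maps $M$ into a component $M'$. By the first part there is an isometry $\theta':M'\to M$. Put $\gamma=\theta\theta'$, and let $y\in M'$. Given $V$ and $\varepsilon>0$, compactness provides $i<j$ with
$$d_V(y,\gamma^{j-i}y)=d_V(\gamma^iy,\gamma^jy)<\varepsilon.$$
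So $y$ lies in the closure of the compact set $\gamma(M')\subset\theta(M)$. Hence $\theta(M)=M'$.
\medskip

The following cross section lemma is known, cf.\ \cite[Ch.~10]{HM}. We derive it from Gleason's theorem \cite{Gleason}: the orbit map of a free action of a compact Lie group on a compact Hausdorff space has continuous local sections.
\medskip

\noindent{\bf 5.2 Lemma} {\sl Let a compact group $L$ act freely on a compact Hausdorff space ${\cal P}$. If ${\cal P}/L$ is totally disconnected, the orbit map has a continuous section.}\medskip

\noindent{\bf Proof} Consider the pairs $(S,H)$, where $H$ is a closed subgroup of $L$ and $S$ is a closed subset of ${\cal P}$ meeting each $L$--orbit in exactly one $H$--orbit. By compactness, the intersection of a decreasing chain of such pairs is again one. So there is a minimal pair $(S,H)$.

If $H$ is nontrivial, the Peter--Weyl theorem gives a closed normal subgroup $N\neq H$ with $H/N$ a Lie group. This group acts freely on $S/N$, with orbit space ${\cal P}/L$. Local sections can be patched over a finite clopen partition of ${\cal P}/L$ to give a global section. The inverse image in $S$ of its range, together with $N$, is a smaller pair. So $H$ is trivial, and $S\to{\cal P}/L$ is a homeomorphism.
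\medskip

\noindent{\bf 5.3 Proposition} {\sl Let $M$ be a component of $X$. The isometries of $M$ onto itself form a compact group $L$ acting transitively on $M$, and $X$ is homeomorphic to $Z\times M$.}\medskip

\noindent{\bf Proof} The set ${\cal P}$ of all isometries $M\to X$ is closed in $X^M$, hence compact. The inequality
$$d_V(\theta x,\theta_0x_0)\leq d_V(x,x_0)+d_V(\theta x_0,\theta_0x_0)$$
shows that evaluation ${\cal P}\times M\to X$ is continuous. Hence so is composition ${\cal P}\times L\to{\cal P}$. By Lemma 5.1, $L$ is a closed subset of ${\cal P}$ and a transitive group of homeomorphisms of $M$. Inversion is continuous, because $d_V(\theta^{-1}x,\theta_0^{-1}x)=d_V(x,\theta\theta_0^{-1}x)$. So $L$ is a compact group, and it acts freely on ${\cal P}$ by composition.

By Lemma 5.1, $\theta\to\theta(M)$ is a continuous surjection ${\cal P}\to Z$ whose fibres are the $L$--orbits. Thus ${\cal P}/L$ is homeomorphic to $Z$, and Lemma 5.2 gives a continuous section $s:Z\to{\cal P}$. The map $(z,x)\to s(z)(x)$ is a continuous bijection of the compact space $Z\times M$ onto $X$.
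\medskip

It remains to determine $Z$. A {\it coordinate algebra} is a coordinate space which is a unital subalgebra. Its minimal projections correspond to a finite clopen partition of $X$, whose members we call its {\it atoms}. If ${\cal F}$ and ${\cal F}'$ are coordinate algebras, so is the span ${\cal FF}'$ of their products.
\medskip

\noindent{\bf 5.4 Lemma} {\sl Every locally constant function lies in a coordinate algebra. The atoms of a coordinate algebra ${\cal F}$ all have measure $1/\dim{\cal F}$. If ${\cal F}'$ is another coordinate algebra, each atom of ${\cal F}$ meets exactly $\dim({\cal FF}')/\dim{\cal F}$ atoms of ${\cal F}'$.}\medskip

\noindent{\bf Proof} Let $f$ be locally constant. By compactness there are $V$ and $r>0$ such that $d_V(x,y)<r$ implies $f(x)=f(y)$. All the functions with this property form a finite dimensional unital $^*$--subalgebra ${\cal F}$ of ${\cal C}(X)$.

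By Lemma 4.2 and ergodicity, $R_r1$ is a constant $\lambda$, which is positive by Prop.~4.1. The operator $R_r$ is selfadjoint on $L^2(\mu)$, its range lies in ${\cal C}(X)$, and
$$(g,(\lambda-R_r)g)=\frac12\iint\rho_r(x,y)|g(x)-g(y)|^2\,d\mu(x)\,d\mu(y).$$
Since $\mu$ has full support, ${\cal F}$ is the kernel of $\lambda-R_r$ in $L^2(\mu)$.

By Lemma 4.2, $R_r$ preserves each spectral subspace, so it commutes with the orthogonal projections onto them. These projections therefore preserve ${\cal F}$. As ${\cal F}$ is finite dimensional, it follows that ${\cal F}\subset{\cal C}_\infty$. For $g\in{\cal F}$ we have $(R_r\otimes\iota)\delta(g)=\lambda\delta(g)$, so $\delta(g)\in{\cal F}\odot{\cal A}_\infty$. Thus ${\cal F}$ is a coordinate algebra containing $f$.

The second statement is (4.2), for the basis of normalized characteristic functions of the atoms. The third follows by applying the second to ${\cal F}$ and to ${\cal FF}'$.
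\medskip

\noindent{\bf 5.5 Proposition} {\sl $Z$ is homeomorphic to a product of finite sets.}\medskip

\noindent{\bf Proof} Well order the coordinate algebras as $({\cal F}_\alpha)$. Let ${\cal B}_\alpha$ be the unital algebra generated by the ${\cal F}_\beta$ with $\beta<\alpha$. It is a directed union of coordinate algebras. Let $n_\alpha$ be the minimum of the integers $\dim({\cal FF}_\alpha)/\dim{\cal F}$ over all coordinate algebras ${\cal F}\subset{\cal B}_\alpha$, and let it be attained at ${\cal E}_\alpha$.

For each atom $O$ of ${\cal E}_\alpha$, list the atoms of ${\cal F}_\alpha$ meeting $O$ as $O_1,\dots,O_{n_\alpha}$. Define $g_\alpha:X\to\{1,\dots,n_\alpha\}$ to be $j$ on $O\cap O_j$. Then:
\begin{description}
\item{\rm i)} ${\cal B}_{\alpha+1}$ is generated by ${\cal B}_\alpha$ and $g_\alpha$,
\item{\rm ii)} $g_\alpha$ takes all its $n_\alpha$ values on every nonempty set whose characteristic function lies in ${\cal B}_\alpha$.
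\end{description}
Property i) holds because ${\cal E}_\alpha$ and $g_\alpha$ generate ${\cal E}_\alpha{\cal F}_\alpha$. For ii), such a set contains an atom $O'$ of a coordinate algebra ${\cal F}$ with ${\cal E}_\alpha\subset{\cal F}\subset{\cal B}_\alpha$. This atom lies in an atom $O$ of ${\cal E}_\alpha$. By Lemma 5.4 and minimality, $O'$ meets at least $n_\alpha$ atoms of ${\cal F}_\alpha$. These must be $O_1,\dots,O_{n_\alpha}$, which proves ii).

Consider the continuous map $g=(g_\alpha):X\to\prod_\alpha\{1,\dots,n_\alpha\}$. Applying ii) successively to indices $\alpha_1<\dots<\alpha_p$ shows that the range of $g$ meets every nonempty basic open set. By compactness, $g$ is surjective. By i), transfinite induction and Lemma 5.4, the $g_\alpha$ generate the algebra of locally constant functions. So the fibres of $g$ are the components of $X$, and $g$ induces the required homeomorphism.
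\medskip

We can now state the main theorem on commutative algebras in full.
\medskip

\noindent{\bf 5.6 Theorem} {\sl Let $\delta$ be an ergodic action of a compact quantum group $G$ on ${\cal C}(X)$, where $X$ is a compact Hausdorff space.
\begin{description}
\item{\rm a)} For every $x\in X$, $T_x$ embeds ${\cal C}(X)$ into ${\cal C}(G_x\backslash G)$.
\item{\rm b)} If $X$ is connected and $\delta$ is effective, then $G$ is a compact group and this embedding is an isomorphism.
\item{\rm c)} $X$ is homeomorphic to the product of a connected coset space of a compact group with a product of finite sets.
\end{description}
In particular, a compact Hausdorff space admits an ergodic action of a compact quantum group if and only if it admits a transitive action of a compact group.}\medskip

\noindent{\bf Proof} Part a) is Prop.~4.1, part b) is Cor.~4.6, and part c) follows from Props.~5.3 and 5.5. The compact group $L\times\prod_\alpha{\mathbb Z}/n_\alpha{\mathbb Z}$ acts transitively on $M\times Z$. Conversely, a transitive action of a compact group is ergodic.
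\medskip

With finitely many components we can also describe the acting quantum group. Let $H$ be a compact group acting effectively on the right of $M$. Bichon's free wreath product $W=H\wr_*S_m^+$ \cite{Bichon} is the compact quantum group whose $C^*$--algebra is universally generated by
\begin{description}
\item{\rm --} projections $p_{ab}$, $1\leq a,b\leq m$, with all row and column sums equal to $I$,
\item{\rm --} unital copies $\nu_a({\cal C}(H))$, $1\leq a\leq m$, with $\nu_a({\cal C}(H))$ commuting with $p_{ab}$ for all $b$.
\end{description}
It acts effectively on $M\times\{1,\dots,m\}$ by
$$\delta_W(f\otimes1_b)(x,a)=\nu_a(f_x)p_{ab},\qquad f_x(g):=f(xg),\eqno(5.1)$$
where $f\in{\cal C}(M)$ and $1_b$ is the characteristic function of $\{b\}$.
\medskip

\noindent{\bf 5.7 Corollary} {\sl Suppose that $X$ has $m<\infty$ components and that $\delta$ is ergodic and effective. Then there is a compact group $H$ acting effectively and transitively on a connected space $M$, such that $X\simeq M\times\{1,\dots,m\}$, $G$ is a quantum subgroup of $H\wr_*S_m^+$, and $\delta$ is the restriction of $\delta_W$.}\medskip

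\noindent{\bf Proof} Take $M$ and $L$ as in Prop.~5.3, and let $H$ be the group opposite to $L$. Choose isometries $\theta_a$ of $M$ onto the components $M_1,\dots,M_m$, and use them to identify $X$ with $M\times\{1,\dots,m\}$.

For $x\in M_a$, the projection $p'_{ab}:=T_x(1_{M_b})\in{\cal A}_{M_a}$ takes the value $1$ at a character $\tau$ exactly when $\theta_\tau(M_a)=M_b$. So it does not depend on $x$. By Lemma 5.4, the locally constant functions form a coordinate algebra with orthonormal basis $\sqrt m\,1_{M_a}$. Its matrix $u$ is $(p'_{ab})$. The relations $uu^t=u^tu=I$ show that all row and column sums equal $I$.

Send a character $\tau$ of ${\cal A}_{M_a}$ to $\theta_b^{-1}\theta_\tau\theta_a\in L$, where $M_b=\theta_\tau(M_a)$. This map is continuous, so it induces a unital $^*$--homomorphism $\nu'_a:{\cal C}(H)\to{\cal A}_{M_a}$. Its range commutes with the $p'_{ab}$, since ${\cal A}_{M_a}$ is commutative. Evaluating at characters shows that $\delta$ is given by (5.1), with $\nu'_a$ and $p'_{ab}$ in place of $\nu_a$ and $p_{ab}$.

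By universality there is a $^*$--homomorphism $\Phi$ from the $C^*$--algebra of $W$ to ${\cal A}$ with $\delta=(\iota\otimes\Phi)\delta_W$. It is surjective because $\delta$ is effective. Coassociativity of the two actions shows that $\Phi$ intertwines the coproducts on the elements (5.1), and these generate the algebra.

\end{section}

\begin{thebibliography}{99}

\bibitem{Banica} T. Banica, Le groupe quantique compact libre $U(n)$, Comm. Math. Phys. 190 (1997), 143--172.

\bibitem{BV} T. Banica, R. Vergnioux, Growth estimates for discrete quantum groups, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 12 (2009), 321--340.

\bibitem{BMT} E. B\'edos, G. J. Murphy, L. Tuset, Co-amenability of compact quantum groups, J. Geom. Phys. 40 (2001), 130--153.

\bibitem{Bichon} J. Bichon, Free wreath product by the quantum permutation group, Algebr. Represent. Theory 7 (2004), 343--362.

\bibitem{Boca} F. P. Boca, Ergodic actions of compact matrix pseudogroups on $C^*$--algebras, Ast\'erisque 232 (1995), 93--109.

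\bibitem{Ch} A. Chirvasitu, Quantum rigidity of negatively curved manifolds, arXiv:1503.07984.

\bibitem{CG} A. Chirvasitu, D. Goswami, Existence and rigidity of quantum isometry groups for compact metric spaces, arXiv:1902.09732.

\bibitem{DC} K. De Commer, Actions of compact quantum groups, Banach Center Publ. 111 (2017), arXiv:1604.00159.

\bibitem{EW} P. Etingof, C. Walton, Semisimple Hopf actions on commutative domains, Adv. Math. 251 (2014), 47--61.

\bibitem{FTW1} A. Freslon, F. Taipe, S. Wang, Tannaka--Krein reconstruction and ergodic actions of easy quantum groups, arXiv:2112.07506.

\bibitem{FTW2} A. Freslon, F. Taipe, S. Wang, Classical actions of quantum permutation groups, J. Operator Theory 94 (2025), 527--558.

\bibitem{Gleason} A. M. Gleason, Spaces with a compact Lie group of transformations, Proc. Amer. Math. Soc. 1 (1950), 35--43.

\bibitem{Gmetric} D. Goswami, Quantum symmetries and quantum isometries of compact metric spaces, arXiv:0811.0095.

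\bibitem{Gconj} D. Goswami, Quadratic independence of coordinate functions of certain homogeneous spaces and action of compact quantum groups, arXiv:1106.5107.

\bibitem{Gsmooth} D. Goswami, Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds, Adv. Math. 369 (2020), arXiv:1805.05765.

\bibitem{HM} K. H. Hofmann, S. A. Morris, The structure of compact groups, de Gruyter, Berlin, 1998.

\bibitem{H1} H. Huang, Faithful compact quantum group actions on connected compact metrizable spaces, arXiv:1202.1175.

\bibitem{H2} H. Huang, Invariant subsets under compact quantum group actions, arXiv:1210.5782.

\bibitem{Pinzari} C. Pinzari, Embedding ergodic actions of compact quantum groups on $C^*$--algebras into quotient spaces, arXiv:math/0604308.

\bibitem{PR} C. Pinzari, J. E. Roberts, A duality theorem for ergodic actions of compact quantum groups on $C^*$--algebras, arXiv:math/0607188.

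\bibitem{Podles} P. Podle\'s, Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups, Comm. Math. Phys. 170 (1995), 1--20.

\bibitem{VDW} A. Van Daele, S. Wang, Universal quantum groups, Internat. J. Math. 7 (1996), 255--263.

\bibitem{Wang} S. Wang, Ergodic actions of universal quantum groups on operator algebras, Comm. Math. Phys. 203 (1999), 481--498.

\bibitem{Wcmp} S. L. Woronowicz, Compact matrix pseudogroups, Comm. Math. Phys. 111 (1987), 613--665.

\bibitem{WLesHouches} S. L. Woronowicz, Compact quantum groups, in: Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.

\end{thebibliography}

\end{document}
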